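\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumitem,dsfont}

\newcommand{\ind}{\mathds{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\textup{CC}}
\newcommand{\Der}{\textup{Der}}
\newcommand{\reg}{\textup{reg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Log transversality via Kummer covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a free divisor on a complex manifold. Liao and Zhang introduced log transversality, a condition under which the characteristic cycle of a constructible function restricted to the complement of $D$ is a pullback from the logarithmic cotangent bundle. We give a short proof of their theorem establishing this condition for normal crossing divisors, and for non-characteristic functions along holonomic strongly Euler homogeneous divisors. Both cases are reduced to one application of Whitney's condition (a). In the normal crossing case, an arc and the covering $x_i=y_i^N$ replace the theory of the multi-parameter sharp construction. We also show that the assertion about general translates is false without holonomicity.
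\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected complex manifold of dimension $n$, let $D\subset M$ be a free divisor and put $U=M\setminus D$. For a constructible function $\gamma$, Ginzburg \cite{Gin} described the characteristic cycle $\CC(\gamma\cdot\ind_U)$ as the limit of a one-parameter family of cycles, his sharp construction. The logarithmic map $j\colon T^*M\to T^*M(\log D)$ suggests a description without a limit. Write
\[
\CC(\gamma)=\sum_\alpha n_\alpha[\Lambda_\alpha]+(\text{terms lying over }D),
\qquad \Lambda_\alpha=T^*_{Z_\alpha}M,\quad Z_\alpha\not\subset D,
\]
and let $\Lambda^{\log}_\alpha$ be the closure of $j(\Lambda_\alpha)$. One hopes that
\begin{equation}\label{eq:pullback}
\CC(\gamma\cdot\ind_U)=\sum_\alpha n_\alpha\, j^*[\Lambda_\alpha^{\log}].
\end{equation}
Maxim, Rodriguez, Wang and Wu \cite{MRWW} proved this for simple normal crossing divisors, building on the logarithmic D-modules of Wu and Zhou \cite{WZ}. For other free divisors it can fail. Liao and Zhang \cite{LZ} introduced log transversality, which yields \eqref{eq:pullback} as an equality of cycles, and a weak form of it, which yields \eqref{eq:pullback} in homology. Their Chern class formulas take these conditions as input. Their main theorem verifies the conditions in the following situations; the terms are recalled in \S\ref{sec:pre} and \S\ref{sec:sharp}.

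\begin{enumerate}[label=(\roman*)]
\item $D$ has linear Jacobian type, and $\gamma=\ind_M$.
\item $D$ has normal crossings, with no condition on $\gamma$.
\item $D$ is strongly Euler homogeneous, and $\gamma=\ind_M$.
\item $D$ is strongly Euler homogeneous, and every $Z_\alpha$ is non-characteristic for the logarithmic stratification.
\item $D$ is strongly Euler homogeneous and holonomic, $M$ is a compact homogeneous space, and $\gamma$ is a general translate of a given constructible function.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.5]{LZ}}]\label{thm:main}
In all five cases $\gamma$ is weakly log transverse to $D$. It is log transverse to $D$ in cases \textup{(i)}, \textup{(ii)} and \textup{(v)}, and also in cases \textup{(iii)} and \textup{(iv)} when $D$ is holonomic.
\end{theorem}

The purpose of this paper is to give a simpler proof of this theorem. The substantial cases are (ii) and (iv), and in \cite{LZ} they are treated by unrelated methods. For (ii), one passes to the multi-parameter sharp construction of Kashiwara and Kawai \cite{KK} and quotes a theorem of Brian\c{c}on, Maisonobe and Merle on its restriction to the diagonal; see the proof of \cite[Theorem 5.13]{LZ}, and \cite{BMM} for the geometry of these varieties. That theorem carries the whole difficulty. The other route to (ii) is through \cite{WZ}. For (iv), one splits $D$ locally as a product along a stratum, transfers the Euler field to the transverse factor, and computes in an adapted basis.

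Our proof uses none of these. Log transversality of $Z$ says that a certain analytic set $Y$, whose components all have dimension at least $n+1$, has no component over $D$. In both cases we show that the part of $Y$ over a stratum $S\subset D$ is contained in countably many sets of the form
\begin{equation}\label{eq:sum}
T^*_WM|_S+T^*_SM .
\end{equation}
By Whitney's condition (a) these sets have dimension at most $n$, which ends the proof. In case (iv) one takes $W=Z$. In case (ii) one takes for $W$ the inverse images of $Z$ under the local Kummer covers $x_i=y_i^N$. This is the new point. On such a cover
\[
\eta_i\,\frac{dx_i}{x_i}=N\,\frac{\eta_i}{y_i}\,dy_i ,
\]
and along an arc on which $\eta_i\to0$ we have $\eta_i/y_i\to0$ once $N$ is large. So a logarithmic limit of conormal vectors with zero residues is an ordinary limit of conormal vectors on a cover.

Several ingredients are taken from \cite{LZ}: the lower bound on the dimension (Remark 4.2 there), the residue along an arc (Lemma 5.14), the closedness of $j(T^*_ZM)$ and the use of Whitney's condition in case (iv) (Proposition 5.7 and Lemma 5.8), and the short arguments for (i) and (v). We prove all of them here. Comparing logarithmic with ordinary invariants after a tame base change of large degree is a familiar device in ramification theory; see for instance \cite{AS}.

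Case (v) needs a comment. Holonomicity is assumed in \cite[Corollary 5.12]{LZ}, to which that case refers, but the wording of \cite[Theorem 1.5]{LZ} asserts weak log transversality for `general' $\gamma$ without it. If `general' means non-characteristic, that assertion is case (iv) above. If it means a general translate, the assertion is false:

\begin{proposition}\label{prop:counter}
There are a strongly Euler homogeneous free divisor $D$ and a smooth surface $Z$ in $\PP^2\times\PP^1$ such that a general translate of $Z$ is not weakly log transverse to $D$.
\end{proposition}

In \S\ref{sec:pre} we fix notation and state the textbook facts that we use. In \S\ref{sec:sharp} we reduce log transversality to a dimension bound, and in \S\ref{sec:tests} we prove Theorem~\ref{thm:main}. Proposition~\ref{prop:counter} is proved in \S\ref{sec:translates} and is not needed for the theorem.

\section{Preliminaries}\label{sec:pre}

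Manifolds are second countable. For a subset $A$ of a vector bundle and a subset $B$ of the base, $A|_B$ is the part of $A$ over $B$. Sums of subsets are taken fibre by fibre. The conormal space $T^*_WM$ of a closed analytic set $W$ is the closure of the conormal bundle of $W_{\reg}$. For a submanifold that need not be closed, such as a stratum, the same symbol denotes its conormal bundle.

\subsection{Free divisors}
We follow Saito \cite{Sai}. Let $f$ denote a reduced local equation of $D$. The sheaf $\Der_M(-\log D)$ consists of the vector fields $\delta$ with $\delta(f)\in(f)$. Freeness means that it is locally free, and $T^*M(\log D)$ is then the dual vector bundle. The map $j$ and the holomorphic section $df/f$ of this bundle are given by
\[
\langle j(\xi),\delta\rangle=\langle\xi,\delta(p)\rangle\quad(\xi\in T_p^*M),
\qquad \langle df/f,\delta\rangle=\delta(f)/f .
\]
Over $U$ the map $j$ is an isomorphism.

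The logarithmic strata are the connected immersed submanifolds $S$ which partition $M$ and satisfy $T_pS=\{\delta(p)\mid\delta\in\Der_{M,p}(-\log D)\}$. The divisor is a union of strata, and by the definition of $j$,
\begin{equation}\label{eq:ker}
\ker j|_S=T^*_SM .
\end{equation}

\begin{definition}
The divisor $D$ is \emph{holonomic} if its logarithmic stratification is locally finite. It is \emph{strongly Euler homogeneous} if at every $p\in D$ there are a local equation $f$ and a vector field $\chi$ with $\chi(f)=f$ and $\chi(p)=0$. It has \emph{linear Jacobian type} if the symmetric algebra of the ideal $\mathcal J=(\partial_1f,\dots,\partial_nf,f)$ maps isomorphically to its Rees algebra.

A subvariety $Z\not\subset D$ is \emph{non-characteristic} if $T^*_ZM\cap T^*_SM$ lies in the zero section for every logarithmic stratum $S\subset D$.
\end{definition}

\subsection{Three facts from analytic geometry}
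The proofs of cases (ii)--(iv) rest on the following standard facts.

\begin{enumerate}[label=(\Alph*)]
\item \emph{Dimension.} If $h$ is a holomorphic map between manifolds and $W$ is an analytic subset of pure codimension $c$ in the target, then every irreducible component of $h^{-1}(W)$ has codimension at most $c$.
\item \emph{Curve selection.} If $A$ is a nowhere dense analytic subset of an analytic set $X$ and $x\in X$, there is a holomorphic arc $\phi\colon(\C,0)\to(X,x)$ with $\phi(t)\notin A$ for $t\ne0$.
\item \emph{Whitney's condition} (a) \cite{Whi}. Given finitely many closed analytic subsets of a complex manifold $P$, there is a locally finite stratification $\{T\}$ of $P$ by complex submanifolds such that each given subset is a union of strata and $\bigcup_T T^*_TP$ is closed.
\end{enumerate}
In (C), the closed set $\bigcup_TT^*_TP$ contains the conormal bundle of $W_{\reg}$ for each given subset $W$. Hence it contains $T^*_WP$.

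\section{The sharp operation and log transversality}\label{sec:sharp}

Let $E$ be the vector bundle on $M$ that has one chart $T^*V\times\C$ for each local equation $f$ of $D$ on an open set $V$, the change of chart from $f$ to $uf$ being $(\xi,s)\mapsto(\xi+s\,du/u,s)$. This is the twisted bundle of principal parts $P^1_ML\otimes L^\vee$ of \cite{LZ}, where $L=\mathscr O_M(D)$. The function $s$ is globally defined, and $\{s=0\}=T^*M$. The formula
\[
j'(p,\xi,s)=j(\xi)-s\,\frac{df}{f}(p)
\]
is independent of the chart and defines a bundle map $j'\colon E\to T^*M(\log D)$. We may therefore compute with any local equation.

Fix an irreducible closed subvariety $Z\not\subset D$ and put
\[
\Lambda=T^*_ZM,\qquad \Lambda^{\log}=\overline{j(\Lambda)}=\overline{j(\Lambda|_U)},\qquad Y=j'^{-1}(\Lambda^{\log}).
\]
The set $\Lambda^{\log}$ is analytic of pure dimension $n$. Indeed, the fields $f\partial_i$ are logarithmic, so $f\cdot j^{-1}$ extends to a holomorphic bundle map $a\colon T^*V(\log D)\to T^*V$. Since $\Lambda$ is conic, $j(\Lambda)$ and $a^{-1}(\Lambda)$ agree over $V\cap U$. Thus $\Lambda^{\log}|_V$ is the union of those components of $a^{-1}(\Lambda)$ that do not lie over $D$.

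Over $U$ we have
\[
Y|_U=\Big\{\Big(p,\ \lambda+s\frac{df}{f}(p),\ s\Big)\ \Big|\ (p,\lambda)\in\Lambda|_U,\ s\in\C\Big\}\cong\Lambda|_U\times\C .
\]
The closure of this irreducible set is the sharp construction $\overline{\Lambda^\sharp}$. It is a component of $Y$, and every other component lies over $D$.

\begin{definition}[{\cite[Definition 4.1]{LZ}}]
The variety $Z$ is \emph{log transverse} to $D$ if $Y$ has no component other than $\overline{\Lambda^\sharp}$. It is \emph{weakly log transverse} to $D$ if all other components lie in $\{s=0\}$. A constructible function has either property if all its $Z_\alpha$ do.
\end{definition}

Call a subset of $T^*M$ \emph{thin} if countably many complex submanifolds of dimension $n$ cover it.

\begin{lemma}\label{lem:criterion}
If $s=0$ on $Y|_D$, then $Z$ is weakly log transverse to $D$. If in addition $Y|_D\subset T^*M$ is thin, then $Z$ is log transverse to $D$.
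\end{lemma}

\begin{proof}
The first assertion is immediate. By (A), every component of $Y$ has dimension at least $(2n+1)-n=n+1$, so it is not contained in a thin set.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $P\subset M$ be open, let $W\subset P$ be a closed analytic subset and let $S\subset P$ be an immersed complex submanifold. Then $T^*_WP|_S+T^*_SP$ is thin.
\end{lemma}

\begin{proof}
Covering $S$ by countably many pieces and shrinking $P$ around each, we may assume that $S$ is a closed submanifold. Apply (C) to $W$ and $S$. Both summands lie in $\bigcup_TT^*_TP$. The fibres of this set are vector spaces, so it contains the sum, and it is thin.
\end{proof}

\section{Tests for log transversality}\label{sec:tests}

\subsection{Normal crossing divisors}

\begin{proposition}\label{prop:nc}
If $D$ has normal crossings, every irreducible $Z\not\subset D$ is log transverse to $D$.
\end{proposition}

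\begin{proof}
Let $P$ be a chart, identified with the unit polydisc, on which $f=x_1\cdots x_k$ with $k\geq1$, and let $S=\{x_1=\dots=x_k=0\}$. Countably many such sets $S$ cover $D$. For $N\geq1$ define
\[
\pi_N\colon P\to P,\quad y\mapsto(y_1^N,\dots,y_k^N,y_{k+1},\dots,y_n),\qquad Z_N=\pi_N^{-1}(Z\cap P).
\]
The map $\pi_N$ fixes $S$ pointwise and is a local biholomorphism off $D$. By Lemmas \ref{lem:criterion} and \ref{lem:thin}, it suffices to prove that
\begin{equation}\label{eq:kummer}
Y|_S\subset\bigcup_{N\geq1}\big(T^*_{Z_N}P|_S+T^*_SP\big)\times\{0\}.
\end{equation}

Write logarithmic covectors as $\eta=\sum_{i\le k}\eta_i\,dx_i/x_i+\sum_{i>k}\eta_i\,dx_i$. Take $(p,\xi,s)\in Y$ with $p\in S$. The point $j'(p,\xi,s)$ of $\Lambda^{\log}$ has coordinates $(-s,\dots,-s,\xi_{k+1},\dots,\xi_n)$. By (B), there is an arc $(x(t),\eta(t))$ in $\Lambda^{\log}$ starting at this point, with $x(t)\in Z_{\reg}\setminus D$ for $t\neq0$. For $i\le k$ the order of vanishing $a_i$ of $x_i(t)$ is a positive integer.

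For $t\ne0$ the covector $\eta(t)$ is conormal to $Z$, so it annihilates $\dot x(t)$:
\[
\sum_{i\le k}\eta_i(t)\frac{\dot x_i(t)}{x_i(t)}+\sum_{i>k}\eta_i(t)\dot x_i(t)=0 .
\]
The residue at $t=0$ is $-s(a_1+\dots+a_k)$. Hence $s=0$, and $\eta_i(t)=O(|t|)$ for $i\le k$.

Now fix $N>\max a_i$, and for each $t\neq0$ choose any point $y(t)$ of $\pi_N^{-1}(x(t))$. Then $y(t)\to p$ as $t\to0$, and the covector
\[
\pi_N^*\eta(t)=\sum_{i\le k}N\frac{\eta_i(t)}{y_i(t)}\,dy_i+\sum_{i>k}\eta_i(t)\,dy_i
\]
is conormal to $Z_N$ at its smooth point $y(t)$. For $i\le k$ we have
\[
\eta_i(t)/y_i(t)=O\big(|t|^{1-a_i/N}\big)\longrightarrow0 .
\]
So the covector $(0,\dots,0,\xi_{k+1},\dots,\xi_n)$ at $p$ belongs to $T^*_{Z_N}P$. It differs from $\xi$ by an element of $T^*_SP$, which proves \eqref{eq:kummer}.
\end{proof}

\begin{example}
Take $D=\{x_1=0\}$ and $Z=\{x_1=x_2^2\}$ in $\C^2$. The fibre of $\Lambda^{\log}$ at the origin is $\C\,dx_2$, whereas that of $\Lambda$ is $\C\,dx_1$. So $N=1$ does not suffice in \eqref{eq:kummer}. The missing direction appears for $N=3$, since the cusp $Z_3=\{y_1^3=y_2^2\}$ has conormal fibre $\C\,dy_2$ at the origin.
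\end{example}

\subsection{Non-characteristic subvarieties}

\begin{proposition}\label{prop:nonchar}
Let $D$ be strongly Euler homogeneous and let $Z$ be non-characteristic. Then $Z$ is weakly log transverse to $D$, and it is log transverse if $D$ is holonomic.
\end{proposition}

\begin{proof}
Let $S\subset D$ be a logarithmic stratum, and take $(p,\xi,s)\in Y$ with $p\in S$. Choose $f$ and $\chi$ near $p$ with $\chi(f)=f$ and $\chi(p)=0$. There are $\lambda_m\in\Lambda$ with $j(\lambda_m)\to j'(p,\xi,s)$. They are bounded, since otherwise a subsequence of $\lambda_m/\|\lambda_m\|$ would tend to a nonzero element of $\Lambda\cap\ker j|_S=\Lambda\cap T^*_SM$. Passing to a convergent subsequence, we find $\lambda\in\Lambda|_p$ with
\[
j(\xi-\lambda)=s\,\frac{df}{f}(p).
\]
Pairing with $\chi$ gives $0=s$. Then $\xi-\lambda\in T^*_SM$ by \eqref{eq:ker}. Thus
\[
Y|_S\subset\big(\Lambda|_S+T^*_SM\big)\times\{0\}.
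\]
A holonomic divisor has countably many strata, so both assertions follow from Lemmas \ref{lem:criterion} and \ref{lem:thin}.
\end{proof}

\subsection{The remaining cases}

\begin{corollary}\label{cor:translate}
Let a connected complex Lie group $G$ act holomorphically and transitively on the compact manifold $M$. Let $D$ be holonomic and strongly Euler homogeneous, and let $Z\subset M$ be an irreducible closed subvariety. Then $gZ$ is log transverse to $D$ for all $g$ outside a proper closed analytic subset of $G$.
\end{corollary}

\begin{proof}
This is Kleiman's transversality argument \cite{Kle}. Let $B$ be the set of $g$ for which $T^*_{gZ}M\cap\ker j$ contains a nonzero covector. It is the image of the analytic set
\[
\{(g,\ell)\in G\times\PP(T^*_ZM)\mid g\ell\subset\ker j\}
\]
under the proper projection to $G$, so it is closed and analytic by Remmert's theorem. Stratify $Z$ as in (C). For each stratum $T$ the action map $G\times T\to M$ is a submersion. By Sard's theorem, for almost every $g$ all the $gT$ are transverse to all of the finitely many logarithmic strata. Since $T^*_{gZ}M\subset\bigcup_TT^*_{gT}M$, such a $g$ is not in $B$. Hence $B\ne G$.

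For $g\notin B$ we have $gZ\not\subset D$. Otherwise an open piece of $gZ$ would lie in one logarithmic stratum in $D$, and the conormal vectors of that stratum would put $g$ in $B$. So $gZ$ is non-characteristic, and Proposition~\ref{prop:nonchar} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Case (ii) is Proposition~\ref{prop:nc}. Case (iv) is Proposition~\ref{prop:nonchar}, and it contains (iii) because $T^*_MM$ is the zero section. Case (v) follows from Corollary~\ref{cor:translate}, as a characteristic cycle on a compact manifold has finitely many components.

In case (i) we have $Z=M$ and $Y=\ker j'$. Locally $Y$ is defined by the linear forms $\sum_i a_i\xi_i-bs$ for which $\sum_i a_i\partial_if-bf=0$. These are exactly the relations among the generators of $\mathcal J$, so $Y$ is the analytic spectrum of the symmetric algebra of $\mathcal J$. By hypothesis this algebra is the Rees algebra, a subalgebra of $\mathscr O_M[t]$, and so $f$ is not a zero divisor in it. By flatness of analytification the same holds in the local rings of that spectrum. Hence no component of $Y$ lies over $D$.
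\end{proof}

\section{General translates without holonomicity}\label{sec:translates}

The divisor below is a variant of Calder\'on-Moreno's non-holonomic free divisor $xy(x+y)(xz+y)=0$ \cite{Cal}. We use Saito's criterion \cite[(1.8)]{Sai}: $n$ logarithmic vector fields form a local basis if their determinant is a reduced equation of the divisor.

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Let $G=PGL_3\times PGL_2$ act on $M=\PP^2\times\PP^1$, with coordinates $([x:y:w],[u:v])$. Put
\[
D=\{(x^4-y^4)(vx-uy)=0\},\qquad A=\{x=y=0\}.
\]
Off $A$, the map $([x:y],[u:v])$ is a submersion to $\PP^1\times\PP^1$, and $D$ is the inverse image of the union of four fibres and the diagonal. There $D$ has normal crossings, so it is free and strongly Euler homogeneous.

In the chart $w=v=1$ write $z=u$, so that $f=(x^4-y^4)(x-zy)$. The vector fields
\[
\chi=x\partial_x+y\partial_y,\qquad
\delta=(x-zy)\partial_z,\qquad
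\varepsilon=y^3\partial_x+x^3\partial_y+(y^2-z^2x^2)\partial_z
\]
satisfy $\chi(f)=5f$, $\delta(f)=-yf$ and $\varepsilon(f)=-zx^2f$, and their determinant is $-f$. So they form a basis of $\Der(-\log D)$. Since $\chi$ vanishes on $A$, the divisor is strongly Euler homogeneous along $A$ in this chart. The symmetry $x\leftrightarrow y$, $u\leftrightarrow v$ of $D$ takes care of the one remaining point of $A$. In the dual basis, $df/f=(5,0,0)$ along $A$.

The smooth surfaces $Z=\{u\ell_1=v\ell_2\}$, where $\ell_1,\ell_2$ are independent linear forms in $x,y,w$, form one $G$-orbit. Suppose that $\ell_1(0,0,1)\ne0$. Then $Z$ meets $A$ at a point $p=(0,0,c)$, near which it is the graph $z=\varphi(x,y)$ of $\varphi=\ell_2/\ell_1$. Suppose also that
\[
\kappa:=c\,\varphi_x(0,0)+\varphi_y(0,0)\neq0 .
\]
These two conditions are Zariski open and hold for $\ell_1=w$, $\ell_2=y$. Hence they hold for a general translate.

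At the point $(ct,t,\varphi(ct,t))$ of $Z$ take the conormal vector $\lambda(t)=t^{-1}(dz-d\varphi)$. Its pairings with $\chi$, $\delta$ and $\varepsilon$ are $-\kappa+O(t)$, $O(t)$ and $O(t)$. Therefore
\[
\lim_{t\to0}j(\lambda(t))=(-\kappa,0,0)=j'(p,0,\kappa/5),
\]
and the point $(p,0,\kappa/5)$ belongs to $Y$.

This point is not in $\overline{\Lambda^\sharp}$. If it were, (B) would give an arc $(q(t),\xi(t),s(t))$ in $\overline{\Lambda^\sharp}$ starting from it, with $q(t)\in Z\setminus D$ for $t\ne0$. As $\xi-s\,df/f$ is conormal to $Z$, we would have
\[
\langle\xi(t),\dot q(t)\rangle=s(t)\,\frac{(f\circ q)'(t)}{(f\circ q)(t)} .
\]
The left side is holomorphic at $t=0$, while the right side has a pole because $s(0)\ne0$ and $f(p)=0$. So $Y$ has a component other than $\overline{\Lambda^\sharp}$ which is not contained in $\{s=0\}$.
\end{proof}

\end{document}
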